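\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pr}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}

\title{Hyperbolic hypersurfaces in the large degree limit}
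\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 14P05, 32U40, 11R06}

\begin{abstract}
We characterise, in every dimension, the limit distributions of hyperbolic hypersurfaces whose hyperbolicity cones contain a given cone. Real stable polynomials are a special case.
When the cone is not too wide, we also show that the product formula is the only obstruction to reaching such a limit with monic integer polynomials.
This extends to several variables Smith's answer to Serre's question on totally real algebraic integers.
We deduce a version of Robinson's theorem in which intervals are replaced by ellipsoids.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article describes how the zeros of hyperbolic polynomials can be distributed when the degree tends to infinity, first for real and then for integer coefficients.

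\begin{definition}
Write the points of $\C^{n+1}$ as $z=(t,x)\in\C\times\C^n$, and put $e=(1,0)$.
Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. For $x\in\C^n$, let
\[ K(x)=\{\langle x,\xi\rangle \mid \xi\in K\}\subset\C,\qquad \langle x,\xi\rangle=\sum_i x_i\xi_i . \]
A form $p$ on $\C^{n+1}$ is \emph{monic} if $p(e)=1$.
A real monic form of positive degree is \emph{$K$-hyperbolic} if, for every $x\in\R^n$, all the roots of $p(\cdot,x)$ lie in the interval $K(x)$.
It is \emph{strictly} $K$-hyperbolic if these roots are moreover simple for $x\neq0$.
The \emph{potential} of a form $p$ of degree $d$ is $u_p=\frac1d\log|p|$.
\end{definition}

Equivalently, $p$ is hyperbolic with respect to $e$, and its hyperbolicity cone contains
\[ \Lambda_K=\{(t,x)\in\R^{n+1}\mid t>\max K(x)\}. \]
Such forms appear in partial differential equations \cite{Gar} and in convex optimisation \cite{Gul}.
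When $K$ is a simplex, they are, in suitable coordinates, the homogeneous real stable polynomials of Lee--Yang theory \cite{BB}, and $u_p$ is a free energy.
Convergence of potentials is always meant in $L^1_{\mathrm{loc}}(\C^{n+1})$.
It implies the convergence of the currents $\frac1d[p=0]$ on $\pr^n$.
For $K$-hyperbolic forms, it also implies that the distribution of the roots of $p(\cdot,x)$ converges for every real $x$.

For $n=1$, the real problem is trivial, since every probability measure on an interval is a limit of root distributions. The integer problem is classical.
An interval contains finitely many full sets of conjugate algebraic integers if its length is less than $4$ \cite{Fek}, and infinitely many if its length is greater than $4$ \cite{Rob}.
Serre \cite{Ser} studied which measures are limit distributions of such sets.
Smith \cite{Smi} proved that, on an interval of length greater than $4$ (and on more general sets), they are the probability measures $\mu$ with $\int\log|q|\,d\mu\geq0$ for every non-zero integer polynomial $q$.
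His theorem has been extended to subsets of $\C$ (\cite{OS}, \cite{BMQS}) and to integral points on curves \cite{QY}.

For $n\geq2$, the real problem is no longer trivial, because the roots above different points $x$ cannot be placed independently.
If hyperbolicity is not required, every positive closed $(1,1)$-current on $\pr^n$ is a limit of normalised divisors \cite{Dem1}.
Duval and Sibony \cite{DS} and Guedj \cite{Gue} showed how to keep these divisors near the support of the current. This gives roots close to the real axis, but not on it.
Over $\Z$, Charles \cite{Cha} and Wilms \cite{Wil} studied the irreducibility and distribution of divisors of small sections, which are not required to be monic or real-rooted.
We know of no earlier description of the limits of hyperbolic forms for $n\geq2$, over $\R$ or over $\Z$.

Put $\Omega_K=\{(t,x)\in\C^{n+1}\mid t\notin K(x)\}$.
A \emph{$K$-potential} is a plurisubharmonic function $u$ on $\C^{n+1}$ which is pluriharmonic on $\Omega_K$ and satisfies
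\[ u(\lambda z)=u(z)+\log|\lambda| \quad(\lambda\in\C),\qquad u(\bar z)=u(z),\qquad u(e)=0 . \]

\begin{theorem}[Theorem \ref{ThReal}]\label{IntroReal}
A plurisubharmonic function on $\C^{n+1}$ is a limit of potentials of $K$-hyperbolic forms if and only if it is a $K$-potential.
The forms can be chosen non-singular and strictly $K$-hyperbolic.
\end{theorem}

For $v\in\Lambda_K$, the logarithmic derivative $\partial_vp/p$ of a $K$-hyperbolic form has negative imaginary part on the tube $\R^{n+1}+i\Lambda_K$.
In view of Rudin's theorem on approximation by rational inner functions \cite{Rud}, one could hope that this sign condition already characterises the limits on $\Omega_K$.
Proposition \ref{PropSign} shows that it does not.

We turn to integer coefficients.
A sequence of forms is \emph{generic} if each point of $\pr^n(\overline\Q)$ is a zero of only finitely many of its terms.
For irreducible monic integer forms with $n=1$, this says that no term is repeated infinitely often.
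We define the \emph{arithmetic capacity} of $K$ as
\[ \gamma(K)=\inf_{\F,\,x}\ \prod_{\sigma:\F\to\C}\bigl(\capa K(\sigma x)\bigr)^{1/[\F:\Q]} . \]
Here $\F$ runs through the number fields, $x$ runs through the non-zero vectors of $\cO_\F^n$, and $\capa$ is the logarithmic capacity.
A Euclidean ball of radius $\rho$ has arithmetic capacity $\rho/2$ in every dimension (Example \ref{ExBall}).

\begin{theorem}[Theorem \ref{ThInt}]\label{IntroInt}
Assume that $K$ contains an ellipsoid of arithmetic capacity greater than $1$, for instance a ball of radius greater than $2$.
A $K$-potential $u$ is the limit of the potentials of a generic sequence of $K$-hyperbolic forms with integer coefficients if and only if
\begin{equation}\label{EqS}
\sum_{\sigma:\F\to\C}u(\sigma z)\geq0
\end{equation}
for every number field $\F$ and every non-zero vector $z$ with coordinates in $\cO_\F$.
The forms can be chosen non-singular and strictly $K$-hyperbolic.
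\end{theorem}

For $n\geq2$, a non-singular form is absolutely irreducible.
For $n=1$, the hypothesis on $K$ and condition \eqref{EqS} are those of Smith, who also obtains irreducibility over $\Q$.
Since $K$ can always be enlarged, Theorem \ref{IntroInt} describes all the limits of generic sequences whose roots are bounded by a constant times $|x|$.

\begin{corollary}[Corollary \ref{CorRob}]\label{IntroRob}
If $\gamma(K)<1$, there is no generic sequence of $K$-hyperbolic forms with integer coefficients.
If $K$ is an ellipsoid and $\gamma(K)>1$, there is one.
\end{corollary}

We do not treat ellipsoids of arithmetic capacity exactly $1$, and we do not know whether $\gamma(K)>1$ is sufficient for every convex body.

The plan is the following.
Section \ref{SecPot} collects the facts on potentials that we need.
In Section \ref{SecAway}, a quantitative form of the method of \cite{DS} and \cite{Gue} gives forms of degree $m$ whose roots are within $O(m^{-2/3})$ of the real axis. This is close enough for de Bruijn's strip theorem \cite{dB} to make them real without changing the limit.
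In Section \ref{SecReal}, we spread the roots so that hyperbolicity survives large perturbations, and we prove Theorem \ref{IntroReal}.
In Section \ref{SecInt}, we round the coefficients and prove Theorem \ref{IntroInt} and Corollary \ref{IntroRob}.
As in \cite{FS}, \cite{Rob} and \cite{Smi}, the leading coefficients are adjusted separately from the others. For the others we use Zhang's theorem on small sections \cite{Zha}.

\section{Potentials of hyperbolic forms}\label{SecPot}

Our references for plurisubharmonic functions are \cite{Hor} and \cite{Kli}.
The Hermitian norm is denoted by $|z|$.
For $\xi\in\R^n$ we put $\ell_\xi(t,x)=t-\langle x,\xi\rangle$, so that $\Omega_K$ is the complement of the hyperplanes $\ell_\xi=0$ with $\xi\in K$.

\subsection{Weights}

\begin{definition}
A \emph{weight} on $\C^N$ is a plurisubharmonic function $u\not\equiv-\infty$ with $u(\lambda z)=u(z)+\log|\lambda|$ and $u(\bar z)=u(z)$.
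Continuity, smoothness and inequalities between weights always refer to $\C^N\setminus\{0\}$. A continuous weight is understood to be finite there.
\end{definition}

Fix a smooth probability density $\vartheta$ with compact support in $(1/2,1)$. For a weight $u$ and $0<r<1$, let
\[ u_r(z)=\int_0^1\int_{U(N)}u(z+r\varrho\,Uz)\,dU\,\vartheta(\varrho)\,d\varrho . \]
This is an average of plurisubharmonic functions. It is also a radial average of $u$ over the ball of centre $z$ and radius $r|z|$.
Hence $u_r$ is a smooth weight, it decreases to $u$ as $r\to0$, and $u_r(z)=u(z)$ if $u$ is pluriharmonic on that ball.

We will often use the following form of Dini's lemma.
If $\varphi$ is continuous on a compact set not containing $0$, and $u<\varphi$ on that set, then $u_r+r<\varphi$ on it for all small $r$.

\begin{lemma}\label{LemPeak}
Let $w$ be a continuous weight, $z\neq0$ and $b<w(z)$.
For every large $m$, there is a real form $q$ of degree $m$ with $|q|\leq e^{mw}$ and $|q(z)|\geq e^{mb}$.
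\end{lemma}

\begin{proof}
By a theorem of Siciak \cite[Theorem 5.1.6]{Kli}, $w$ is the supremum of the potentials $u_g\leq w$ of complex forms $g$.
Choose such a $g$ with $u_g(z)>b$, and a linear form $l$ with $|l|\leq e^w$ and $l(z)\neq0$.
Consider the product $g^jl^k$ of degree $m$ with $0\leq k<\deg g$, and write it as $q_1+iq_2$ with $q_1,q_2$ real forms.
Both are bounded by $e^{mw}$, since $w$ is invariant under conjugation. For large $m$, one of them is large enough at $z$.
\end{proof}

\subsection{First properties of $K$-potentials}

\begin{lemma}\label{LemGarding}
A $K$-hyperbolic form has no zero in $\Omega_K$.
A plurisubharmonic limit of potentials of $K$-hyperbolic forms is a $K$-potential.
\end{lemma}

\begin{proof}
A hyperbolic form is hyperbolic with respect to every point of its hyperbolicity cone \cite{Gar}. So a $K$-hyperbolic form does not vanish on $\R^{n+1}+i\Lambda_K$.
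If $z=(t,x)\in\Omega_K$, a line separates $t$ from the convex set $K(x)$. Hence $\im(\lambda z)\in\Lambda_K$ for some $\lambda\in\C$, which proves the first claim.
The potentials are thus pluriharmonic on $\Omega_K$, and converge locally uniformly there, in particular at $e$.
The two symmetries of the limit hold almost everywhere, hence everywhere.
\end{proof}

\begin{lemma}\label{LemBasic}
Let $u$ be a $K$-potential.
\begin{enumerate}
\item For real $(t,x)$ and $Y>0$, we have $u(t,x)\leq u(t+iY,x)$.
\item There is a holomorphic function $E$ on $\Omega_K$, homogeneous of degree $1$, with $|E|=e^u$, $E(e)=1$ and $E(\bar z)=\overline{E(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $x$, the function $u(\cdot,x)$ is subharmonic, harmonic outside $K(x)$, and equal to $\log|t|+o(1)$ at infinity.
It is therefore the logarithmic potential of a probability measure on $K(x)\subset\R$, which gives (1).

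Fix $\xi_0\in K$. In the chart $\ell_{\xi_0}=1$, the image of $\Omega_K$ in $\pr^n$ is the set of $x$ with $\langle x,\xi-\xi_0\rangle\neq1$ for all $\xi\in K$.
This set is star-shaped with respect to $0$.
So $u-\log|\ell_{\xi_0}|$ is the real part of a unique holomorphic function $h$ on it with $h(0)=0$, and $E=\ell_{\xi_0}e^h$ satisfies (2).
\end{proof}

\begin{example}\label{ExEll}
Let $B\subset\R^n$ be an ellipsoid with centre $c$. There is a positive definite quadratic form $Q$ such that
\[ B(x)=\langle x,c\rangle+\bigl[-2\sqrt{Q(x)},\,2\sqrt{Q(x)}\bigr]\qquad(x\in\R^n). \]
We extend $Q$ to $\C^n$ as a polynomial. Let $J(z)$ be a root of largest modulus of
\begin{equation}\label{EqJ}
X^2-\ell_c(z)X+Q(x)=0 .
\end{equation}
After multiplication by a complex number of modulus $1$, a vector $x\in\C^n$ can be written $x'+ix''$, with $x',x''$ real and $Q$-orthogonal, and $s_1=\sqrt{Q(x')}\geq s_2=\sqrt{Q(x'')}$.
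Then $B(x)$ is a filled ellipse with semi-axes $2s_1$ and $2s_2$, so $\capa B(x)=s_1+s_2$.
This is the sum of the singular values of a real matrix which depends linearly on $x$. Hence $x\mapsto\capa B(x)$ is a norm on $\C^n$.

We have $Q(x)=s_1^2-s_2^2$, and $X\mapsto X+Q(x)/X$ maps $\{|X|>s_1+s_2\}$ onto the exterior of the centred ellipse.
Thus $\Omega_B$ is the set where $|J|>\capa B(x)$. On this set the two roots of \eqref{EqJ} have different moduli, so $J$ is holomorphic.
The function $\log|J|$ is plurisubharmonic on $\C^{n+1}$, as the logarithm of a spectral radius. It follows that
\[ u^B(t,x)=\max\bigl(\log|J(t,x)|,\ \log\capa B(x)\bigr) \]
is a $B$-potential.
\end{example}

\begin{notation}\label{NotB}
We fix an ellipsoid $B\subset\Int K$, with $c$, $Q$ and $J$ as above. Its choice only matters in Section \ref{SecInt}.
A vector $x$ is \emph{normalised} if it is real and $Q(x)=1$.
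We denote by $\Sigma$ the compact set of points $(t,x)$ with $x$ normalised and $t\in K(x)$.
\end{notation}

\subsection{A criterion for convergence}

\begin{definition}
A \emph{test} for a $K$-potential $u$ is a triple $(w,A,\varepsilon)$, where $w>u$ is a continuous weight, $A$ is a finite set of unit vectors outside the line $\C e$, and $\varepsilon>0$.
A monic form $p$ \emph{passes} the test if $u_p\leq w+\varepsilon$, and if $p(z)\neq0$ and $u_p(z)\geq u(z)-\varepsilon$ for every $z\in A$.
\end{definition}

\begin{lemma}\label{LemTest}
Assume that every test for $u$ is passed by some member of a given set of monic forms.
Then this set contains a generic sequence whose potentials converge to $u$.
\end{lemma}

\begin{proof}
Let $V$ be the set of unit vectors outside $\C e$ at which $u$ is finite.
Choose a countable set $D\subset V$ such that the graph of $u|_D$ is dense in the graph of $u|_V$.
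Let $A_k$ be increasing finite sets whose union consists of $D$ and of unit representatives of all the algebraic points of $\pr^n$ other than $[e]$.
For $k\geq2$, let $p_k$ pass the test $(u_{1/k}+1/k,A_k,1/k)$. This sequence is generic.

The potentials $u_{p_k}$ are locally uniformly bounded above and vanish at $e$.
By \cite[Theorems 3.2.12 and 3.2.13]{Hor}, every subsequence has a further subsequence converging to a plurisubharmonic function $v$, along which $\limsup u_{p_k}\leq v$ at every point.
The upper bounds give $v\leq u$, and the lower bounds give $v\geq u$ on $D$.
By the choice of $D$ and the upper semicontinuity of $v$, we get $v\geq u$ on $V$.
By homogeneity, $v=u$ almost everywhere.
\end{proof}

\section{Approximation away from the zeros}\label{SecAway}

\subsection{Almost hyperbolic forms}

Let $\Pi\subset\R^n$ be a convex polytope with non-empty interior, and let $\nu$ be the normalised length measure on the union of its edges. We put
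\[ u^\Pi(z)=\int\log|\ell_\xi(z)|\,d\nu(\xi),\qquad \delta(z)=\min_{\xi\in\Pi}\frac{|\ell_\xi(z)|}{|z|}. \]
Then $u^\Pi$ is a $\Pi$-potential, and $\delta$ is a Lipschitz function on $\pr^n$ which is positive exactly on $\Omega_\Pi$.
We use the edges because they make the following gain linear in $r$.

\begin{lemma}\label{LemGain}
There is $c_1>0$ such that, for small $r$, we have $(u^\Pi)_r\geq u^\Pi+c_1r$ on the set $\{0<\delta\leq r/8\}$.
\end{lemma}

\begin{proof}
Let $z=(t,x)$ be a unit vector in this set. By Jensen's formula,
\[ (\log|\ell_\xi|)_r(z)=\int_0^1\int_{U(n+1)}\log\max\bigl(|\ell_\xi(z)|,\ r\varrho\,|\ell_\xi(Uz)|\bigr)\,dU\,\vartheta(\varrho)\,d\varrho . \]
The linear form $\ell_\xi$ has norm at least $1$. So the inequality $\varrho|\ell_\xi(Uz)|\geq1/2$ holds with probability at least some $c_0>0$ independent of $\xi$ and $z$.
Thus $(\log|\ell_\xi|)_r(z)-\log|\ell_\xi(z)|$ is always non-negative, and it is at least $c_0\log2$ if $|\ell_\xi(z)|\leq r/4$.

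The point of $\Pi(x)$ nearest to $t$ lies on the boundary of $\Pi(x)$ in $\C$.
This boundary is a union of segments, possibly reduced to points, each of which is the image of a face of $\Pi$ or of $\Pi$ itself.
The $1$-skeleton of such a face is connected and contains its vertices, so it maps onto the segment.
Hence $|\ell_{\xi_0}(z)|\leq r/8$ for some $\xi_0$ on an edge of $\Pi$.
The points $\xi$ of that edge with $|\xi-\xi_0|\leq r/8$ satisfy $|\ell_\xi(z)|\leq r/4$, and their $\nu$-measure is at least a constant times $r$.
\end{proof}

The idea of using the regularised potential as a weight for the $\bar\partial$-equation comes from \cite{DS} and \cite{Gue}.

\begin{proposition}\label{PropAlmost}
Let $u$ be a $\Pi$-potential, $0<s<1$ and $v=(1-s)u+su^\Pi$.
There are a constant $C$ and, for all large $m$, real monic forms $g_m$ of degree $m$ with the following properties.
\begin{enumerate}
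\item We have $|g_m|=(1+o(1))e^{mv}$ uniformly on $\{\delta\geq Cm^{-2/3}\}$.
\item For every fixed $r_0\in(0,1)$, we have $u_{g_m}\leq v_{r_0}+o(1)$ uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=m^{-2/3}$, and let $E$ be the function attached to $v$ by Lemma \ref{LemBasic}.
We view homogeneous functions of degree $m$ as sections of $\cO(m)$ on $\pr^n$, and we use the Fubini--Study metric on $\pr^n$.
Choose a smooth function $\chi:\pr^n\to[0,1]$, equal to $0$ on $\{\delta\leq r/16\}$ and to $1$ on $\{\delta\geq r/8\}$, with $|d\chi|=O(1/r)$.

The weight $mv_r$ defines a metric of semi-positive curvature on $\cO(m)$, and $\pr^n$ has positive Ricci curvature.
By H\"ormander's estimate in the form of \cite{Dem2}, the equation $\bar\partial h=E^m\bar\partial\chi$ therefore has a solution with
\[ \int_{\pr^n}|h|^2e^{-2mv_r}\leq C_n\int_{\pr^n}|\bar\partial\chi|^2e^{2m(v-v_r)}, \]
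where $C_n$ depends only on $n$.
By Lemma \ref{LemGain}, we have $v_r-v\geq sc_1r$ on the support of $\bar\partial\chi$. The right-hand side is thus $O(r^{-2}e^{-2sc_1mr})$.
The section $g=\chi E^m-h$ is holomorphic, so it is a form of degree $m$.

Let $b\geq1$ bound the norms of the $\ell_\xi$ for $\xi\in\Pi$.
On $\{\delta>br\}$ we have $\chi=1$ and $v_r=v$. So $h/E^m$ is a holomorphic function there, with $L^2$-norm $O(r^{-1}e^{-sc_1mr})$.
The mean value inequality on balls of radius proportional to $r$ gives
\[ |g/E^m-1|=O\bigl(r^{-n-1}e^{-sc_1m^{1/3}}\bigr)=o(1)\qquad\text{on }\{\delta\geq2br\}. \]
Since $v\leq v_r\leq v_{r_0}$ for large $m$, the integrals $\int|g|^2e^{-2mv_{r_0}}$ are bounded.
The mean value inequality on balls of radius $1/m$ then gives $|g|=O(m^ne^{mv_{r_0}})$.

The real form $\frac12\bigl(g(z)+\overline{g(\bar z)}\bigr)$ satisfies the same two estimates. We obtain $g_m$ by dividing it by its value at $e$, which is $1+o(1)$.
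\end{proof}

\subsection{Making the roots real}

\begin{lemma}\label{LemHeat}
Let $g\in\C[t]$ have degree $m$, let $\Delta\in\C$, and put $f=\exp(-\frac12\Delta^2\partial_t^2)g$.
\begin{enumerate}
\item If $g$ is real, $\Delta>0$, and the roots of $g$ satisfy $|\im t|\leq\Delta$, then $f$ has only real roots.
\item For every $t\in\C$, there is $\zeta\in\C$ with $|\zeta|\leq2|\Delta|\sqrt m$ and $f(t)=g(t-\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypotheses of (1), de Bruijn \cite{dB} proved that for real $y$ the roots of $g(t+iy)+g(t-iy)$ satisfy $|\im t|^2\leq\max(\Delta^2-y^2,0)$.
So $\cos(\Delta\partial_t/\sqrt N)^Ng$ has only real roots, and we let $N$ tend to infinity.

For (2), write the operator as $\sum_kc_k\partial_t^k$, and let $\zeta_1,\dots,\zeta_m$ be the roots of the image of $t^m$.
They are $\Delta$ times the roots of the Hermite polynomial $\exp(-\frac12\partial_t^2)t^m$, so $|\zeta_j|\leq2|\Delta|\sqrt m$.
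Their $k$-th elementary symmetric function is $(-1)^kc_k\,m!/(m-k)!$.
It follows that $f(t)=\sum_kc_kg^{(k)}(t)$ is the value at $(\zeta_1,\dots,\zeta_m)$ of the symmetric multi-affine polarisation of $\zeta\mapsto g(t-\zeta)$.
By the Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{RS}, this value is taken by $g(t-\zeta)$ in every closed disc containing the $\zeta_j$.
\end{proof}

\begin{proposition}\label{PropAway}
Let $u$ be a $K$-potential, $w>u$ a continuous weight, $X\subset\Omega_K$ a compact set and $\eta>0$.
There is a $K$-hyperbolic form $f$ with $u_f\leq w$ everywhere and $|u_f-u|\leq\eta$ on $X$.
\end{proposition}

\begin{proof}
For $0<\alpha<1$, the function $u'(t,x)=u(t-\alpha\langle x,c\rangle,(1-\alpha)x)$ is a potential for the body $(1-\alpha)K+\alpha c\subset\Int K$.
Choose a polytope $\Pi\subset\Int K$ containing this body, and put $v=(1-s)u'+su^\Pi$.
By upper semicontinuity, $w-u$ has a positive lower bound.
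Hence, choosing first $\alpha$ and then $s$ small enough, we have $v<w$ everywhere and $|v-u|\leq\eta/2$ on $X$.
Fix $r_0$ with $v_{r_0}+r_0<w$.

Let $g_m$ be given by Proposition \ref{PropAlmost}.
For normalised $x$, the roots of $g_m(\cdot,x)$ are within $\Delta=C'm^{-2/3}$ of the interval $\Pi(x)$, for a constant $C'$. Put
\[ f=\exp\bigl(-\tfrac12\Delta^2Q(x)\,\partial_t^2\bigr)g_m . \]
This is a real monic form of degree $m$. By Lemma \ref{LemHeat}, it has only real roots above normalised vectors, and for all $(t,x)\in\C^{n+1}$ we have
\[ f(t,x)=g_m(t-\zeta,x)\qquad\text{for some }\zeta\text{ with }|\zeta|=O(m^{-1/6}|x|). \]
In particular, above a normalised $x$ the roots of $f$ are within $O(m^{-1/6})$ of $\Pi(x)$. So $f$ is $K$-hyperbolic for large $m$.
The same identity shows that $u_f\to v$ uniformly on $X$ and that $u_f\leq v_{r_0}+o(1)$.
\end{proof}

\section{Limits of real hyperbolic forms}\label{SecReal}

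The form given by Proposition \ref{PropAway} may be too small outside $\Omega_K$, and a tiny perturbation may destroy its hyperbolicity.
We first remove the second defect, and then correct the first by a perturbation.

\subsection{Perturbations}

\begin{definition}
A $K$-hyperbolic form $P$ of degree $d$ has \emph{margin} $\kappa>0$ if, for normalised $x$, its roots are at distance at least $\kappa$ from the endpoints of $K(x)$.
In that case we put $y=\kappa/d$ and
\[ P^\sharp(t,x)=\tfrac12\Bigl(P\bigl(t+iy\sqrt{Q(x)},x\bigr)+P\bigl(t-iy\sqrt{Q(x)},x\bigr)\Bigr). \]
This expression is even in $\sqrt{Q(x)}$, and defines a real monic form of degree $d$.
\end{definition}

The next lemma is the Hermite--Biehler argument.

\begin{lemma}\label{LemAlt}
Let $p$ be a real monic form of degree $d$ such that
\[ |p(t,x)-P^\sharp(t,x)|<\tfrac12|P(t+iy,x)|\qquad\text{for all }(t,x)\in\Sigma . \]
Then $p$ is strictly $K$-hyperbolic.
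\end{lemma}

\begin{proof}
Fix a normalised $x$. For real $t$, let $\psi(t)=\sum_\lambda\arg(t+iy-\lambda)$, where $\lambda$ runs through the roots of $P(\cdot,x)$ and the arguments are taken in $(0,\pi)$.
Then $P^\sharp(t,x)=|P(t+iy,x)|\cos\psi(t)$, and $\psi$ is decreasing.
Write $K(x)=[t_d,t_0]$. The margin gives $\psi(t_0)\leq dy/\kappa=1$ and $\psi(t_d)\geq d\pi-1$.
For $0<k<d$, define $t_k$ by $\psi(t_k)=k\pi$.
As $\cos1>1/2$, we get $(-1)^kp(t_k,x)>0$ for $0\leq k\leq d$. So $p(\cdot,x)$ has $d$ distinct roots in $K(x)$.
\end{proof}

\begin{lemma}\label{LemGen}
Let $p_0$ be a monic form of degree $d$, and let $\cG$ be a finite family of forms of degree $d$ whose common zero set is the line $\C e$.
Let $A$ be a finite set disjoint from this line.
If $d$ is large in terms of $n$ and $\#A$, there are integers $0\leq c_G\leq d^{n+1}$ such that $p=p_0+\sum_{G\in\cG}c_GG$ is non-singular and
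\[ |p(z)|\geq\tfrac12\max_{G\in\cG}|G(z)|>0\qquad\text{for all }z\in A . \]
\end{lemma}

\begin{proof}
Choose the $c_G$ independently and uniformly at random.
The linear system spanned by $p_0$ and $\cG$ has no base point. By Bertini's theorem, the discriminant of $p$ is a non-zero polynomial in the $c_G$, and its degree is at most $(n+1)(d-1)^n$.
By the Schwartz--Zippel lemma, it vanishes with probability at most $(n+1)/d$.
For $z\in A$, take $G$ with $|G(z)|$ maximal. Once the other coefficients are fixed, at most one value of $c_G$ gives $|p(z)|<\frac12|G(z)|$.
The total probability of failure is thus at most $(n+1+\#A)/d$.
\end{proof}

\subsection{Spreading the roots}

\begin{lemma}\label{LemCheb}
Let $M\geq2$, and let $\Phi(X)=X^M+\sum_{j=1}^{M-1}b_jX^{M-j}$ be real with $\sum_j|b_j|\leq1/2$.
Define a monic polynomial $S$ by $S(\tau)=\Phi(J)+\Phi(J^{-1})$, where $\tau=J+J^{-1}$ and $|J|\geq1$.
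Then the roots of $S$ lie in $[-2,2]$, and
\[ |S(\tau)|\geq\tfrac12\,|\im\tau|\,|J|^{M-1}. \]
\end{lemma}

\begin{proof}
For $|J|\geq1$ we have $|\Phi(J)|\geq\frac12|J|^M$. So every root $\omega$ of $\Phi$ has $|\omega|<1$, and therefore $|1-\omega\bar J|\leq|J-\omega|$.
Since $\Phi$ is real, we get $|\Phi(J^{-1})|=|\Phi(\bar J^{-1})|\leq|J|^{-M}|\Phi(J)|$. Hence
\[ |S(\tau)|\geq\tfrac12|J|^M\bigl(1-|J|^{-2}\bigr). \]
The right-hand side is positive for $\tau\notin[-2,2]$, and $\im\tau=(1-|J|^{-2})\im J$.
\end{proof}

We now replace each root by a cluster of Chebyshev nodes.
Clusters of a single size could lower the potential by a fixed amount at some points. Averaging over many sizes makes this loss small everywhere.
This step has the role of the reduction to H\"older measures in \cite{Smi}.

\begin{proposition}\label{PropSpread}
Let $u$ be a $K$-potential, $w>u$ a continuous weight and $\eta>0$.
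There are $\kappa>0$, a continuous weight $w_0$ with $u<w_0\leq w$, and $K$-hyperbolic forms $F$ of arbitrarily large degree $m$ and of margin $\kappa$, such that $u_F\leq w$ and
\begin{equation}\label{EqLow}
|F(t+iy,x)|\geq e^{m(w_0(t,x)-\eta)}\qquad\text{for all }(t,x)\in\Sigma\text{ and }y\geq m^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $D-1$ be the largest length of $K(x)$ for normalised $x$. For $\sigma\geq0$, put
\[ \varphi(\sigma)=\log^+\frac{\sigma+1/2}{\max(1,\sigma-D)} . \]
This function is bounded, vanishes for $\sigma\leq1/2$, and is $O(1/\sigma)$ at infinity.
Hence there is a constant $C_0$ with $\sum_{j\in\Z}\varphi(2^j\sigma)\leq C_0$ for all $\sigma\geq0$.

Choose $\varepsilon_0>0$ with $w-\varepsilon_0>u$. Let $k\geq4C_0/\eta$ be an integer, large also in terms of $w$ and $\varepsilon_0$, and put $Y=2^{-2k-1}$.
The function $W(t,x)=u(t+iY,x)$ is continuous on $\Sigma$, and $u\leq W$ by Lemma \ref{LemBasic}.
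For small $r$, the weight $w_0=u_r+r$ thus satisfies $w_0\leq w$ everywhere and $w_0\leq W+\eta/4$ on $\Sigma$.
By Proposition \ref{PropAway}, there is a $K$-hyperbolic form $f$, of some degree $m_0$, with
\[ u_f\leq w-\varepsilon_0\ \text{ everywhere},\qquad u_f(t+iY,x)\geq W(t,x)-\eta/4\ \text{ on }\Sigma . \]

For $N\geq2$, let $\tau_1,\dots,\tau_N\in[-2,2]$ be the roots of the Chebyshev polynomial $\mathcal T$ defined by $\mathcal T(X+X^{-1})=X^N+X^{-N}$. Put
\[ F(t,x)=\prod_{\alpha}\prod_{l=1}^Nf\Bigl(t-\alpha\langle x,c\rangle-\alpha\tau_l\sqrt{Q(x)},\ (1-\alpha)x\Bigr), \]
where $\alpha$ runs through $2^{-k-1},\dots,2^{-2k}$.
The $\tau_l$ are symmetric about $0$, so $F$ is a real monic form of degree $m=kNm_0$.
Each factor is a value of $f$ at a point within $O(2^{-k}|z|)$ of $z$. By continuity of $w$, we get $u_F\leq w$ if $k$ was chosen large enough.
For normalised $x$, the roots of $F$ lie in the intervals $((1-\alpha)K+\alpha B)(x)$.
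As $B\subset\Int K$, the form $F$ is $K$-hyperbolic with a margin $\kappa$ independent of $N$.

Let $(t,x)\in\Sigma$ and $y>0$. With $\lambda$ running through the roots of $f(\cdot,x)$, we have
\[ F(t+iy,x)=\prod_{\lambda}\prod_\alpha\alpha^N\mathcal T(\tau),\qquad \tau=\frac{t+iy-\lambda}{\alpha}+\lambda-\langle x,c\rangle . \]
Write $\tau=X+X^{-1}$ with $|X|\geq1$, and put $\sigma=|t-\lambda|/\alpha$.
Lemma \ref{LemCheb} gives $\alpha^N|\mathcal T(\tau)|\geq\frac y2(\alpha|X|)^{N-1}$.
Moreover $|X|\geq\max(1,|\tau|-1)\geq\max(1,\sigma-D)$, while $|t+iY-\lambda|\leq\alpha(\sigma+1/2)$. Therefore
\[ \log(\alpha|X|)\geq\log|t+iY-\lambda|-\varphi(\sigma). \]
Summing over $\alpha$ and $\lambda$, we obtain
\[ u_F(t+iy,x)\geq\frac1N\log\frac y2+\Bigl(1-\frac1N\Bigr)\Bigl(u_f(t+iY,x)-\frac{C_0}k\Bigr). \]
For $y\geq m^{-2}$ and $N$ large, the right-hand side is at least $W-3\eta/4\geq w_0-\eta$.
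\end{proof}

\subsection{Characterisation of the limits}

\begin{theorem}[Theorem \ref{IntroReal}]\label{ThReal}
A plurisubharmonic function on $\C^{n+1}$ is a limit of potentials of $K$-hyperbolic forms if and only if it is a $K$-potential.
The forms can be chosen non-singular and strictly $K$-hyperbolic.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{LemGarding}.
Conversely, let $(w,A,\varepsilon)$ be a test for a $K$-potential $u$. Apply Proposition \ref{PropSpread} with $\eta=\varepsilon/3$, and take $m$ large.

By Lemma \ref{LemPeak}, there is a family $\cQ$ of $m^{O(1)}$ real forms of degree $m-1$, bounded by $e^{(m-1)w_0}$, such that $\max_{q\in\cQ}|q(z)|\geq e^{(m-1)u(z)}$ for all $z\in A$.
We include in $\cQ$ small non-zero multiples of all the monomials.
Let $\cG$ consist of the forms $e^{-2\eta m}x_jq$, for $1\leq j\leq n$ and $q\in\cQ$, and let $p$ be given by Lemma \ref{LemGen} with $p_0=F^\sharp$. Then
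\[ |p-F^\sharp|\leq m^{O(1)}e^{m(w_0-2\eta)} . \]
By \eqref{EqLow} and Lemma \ref{LemAlt}, the non-singular form $p$ is strictly $K$-hyperbolic.
For large $m$ we have $u_{F^\sharp}\leq w+\eta$, hence $u_p\leq w+2\eta$.
On $A$ we have $p\neq0$ and $u_p\geq u-3\eta$.
So $p$ passes the test, and Lemma \ref{LemTest} applies.
\end{proof}

The existence of a plurisubharmonic extension to all of $\C^{n+1}$ is stronger than the sign condition of the introduction.

\begin{proposition}\label{PropSign}
Let $K=[\frac14,3]\times[-3,3]$. There is a real signed measure $\mu$ on $K$, of total mass $1$, such that
\[ \im\int\frac{\ell_\xi(v)}{\ell_\xi(z)}\,d\mu(\xi)<0\qquad\text{for all }v\in\Lambda_K\text{ and }z\in\R^3+i\Lambda_K, \]
but $h=\int\log|\ell_\xi|\,d\mu(\xi)$ is not a limit on $\Omega_K$ of potentials of $K$-hyperbolic forms.
\end{proposition}

\begin{proof}
Let $R=[\frac12,2]\times[-2,2]$ and $D_+=\{\xi\in R\mid|\xi|\geq1\}$. Let $D_-\subset R$ be the disc of centre $(\frac34,0)$ and radius $\frac18$.
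Up to a positive factor, let $\mu$ be the area measure of $D_+$ minus $\varepsilon$ times that of $D_-$.

For $z=a+ib$, the imaginary part of $-\ell_\xi(v)/\ell_\xi(z)$ is $\ell_\xi(v)\ell_\xi(b)/(\ell_\xi(a)^2+\ell_\xi(b)^2)$.
An affine function which is positive on $K$ varies by a bounded factor on $R$.
So on $R$ this expression lies within an absolute constant factor of a positive function which is constant along a family of parallel lines.
A line meeting $D_-$ contains a half-line which starts in $D_-$ and leaves $R$ at a point of norm at least $2$.
It therefore meets $D_+$ in length at least $1$, and $D_-$ in length at most $1/4$.
By Fubini's theorem, the sign condition holds for a small fixed $\varepsilon>0$.

Let $p$ be $K$-hyperbolic. Apply the mean value inequality on the unit disc to $\zeta\mapsto u_p\bigl(\zeta,\frac12(1+\zeta^2),\frac i2(1-\zeta^2)\bigr)$, and then Lemma \ref{LemBasic}. For every $Y>0$, this gives
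\[ u_p\bigl(0,\tfrac12,\tfrac i2\bigr)\leq\frac1{2\pi}\int_0^{2\pi}u_p(1+iY,\cos\phi,\sin\phi)\,d\phi . \]
All the points involved lie in $\Omega_K$. If $h$ were a limit, it would satisfy the same inequality. Letting $Y\to0$, we would get
\[ \int\Bigl(\frac1{2\pi}\int_0^{2\pi}\log\bigl|1-|\xi|\cos\phi\bigr|\,d\phi-\log\frac{|\xi|}2\Bigr)d\mu(\xi)\geq0 . \]
The integrand vanishes for $|\xi|\geq1$, and equals $\log\bigl((1+\sqrt{1-|\xi|^2})/|\xi|\bigr)>0$ for $|\xi|<1$. So the integral is negative, a contradiction.
\end{proof}

\section{Limits of integer hyperbolic forms}\label{SecInt}

\subsection{Small integer forms}

A smooth weight $w$ on $\C^N$ defines a semi-positive Hermitian metric on $\cO(1)$ over $\pr^{N-1}_\Z$.
Every algebraic point has a representative $z$ whose coordinates generate the unit ideal of some ring of integers $\cO_\F$. Its height is then
\[ h_w(z)=\frac1{[\F:\Q]}\sum_{\sigma:\F\to\C}w(\sigma z). \]
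We need the following case of \cite[Theorem 4.2 and Corollary 5.7]{Zha}.

\begin{theorem}[\cite{Zha}]\label{ThZhang}
Let $w$ be a smooth weight such that $h_w$ has a positive lower bound on $\pr^{N-1}(\overline\Q)$.
For every large $m$, the integer forms $q$ of degree $m$ with $|q|\leq e^{mw}$ span the space of real forms of degree $m$.
\end{theorem}

\begin{lemma}\label{LemSmall}
Let $u$ be a weight on $\C^N$ satisfying \eqref{EqS}, let $w_0>u$ be a continuous weight, and let $A\subset\C^N\setminus\{0\}$ be finite.
For every large $m$, there is a family $\cQ$ of $m^{O(1)}$ integer forms of degree $m$, bounded by $e^{mw_0}$, which spans the real forms of degree $m$ and satisfies
\[ \max_{q\in\cQ}|q(z)|\geq e^{mu(z)}\qquad\text{for all }z\in A. \]
\end{lemma}

\begin{proof}
Choose $r$ with $u_r+r<w_0$, and put $w_1=u_r+r/3$. By \eqref{EqS}, we have $h_{w_1}\geq r/3$.
Theorem \ref{ThZhang} gives a basis of the real forms of degree $m$ consisting of integer forms bounded by $e^{mw_1}$.
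For $z\in A$, Lemma \ref{LemPeak} gives a real form bounded by $e^{m(w_1+r/3)}$ whose modulus at $z$ is at least $e^{m(w_1(z)+r/6)}$.
Rounding its coordinates in the basis to integers changes it by at most $m^{O(1)}e^{mw_1}$.
We let $\cQ$ consist of the basis and of these rounded forms.
\end{proof}

\subsection{Characterisation of the limits}

\begin{theorem}[Theorem \ref{IntroInt}]\label{ThInt}
Assume that $K$ contains an ellipsoid of arithmetic capacity greater than $1$.
A $K$-potential $u$ is the limit of the potentials of a generic sequence of $K$-hyperbolic forms with integer coefficients if and only if it satisfies \eqref{EqS}.
The forms can be chosen non-singular and strictly $K$-hyperbolic.
\end{theorem}

\begin{proof}
Let $(p_k)$ be such a sequence, and let $z\in\cO_\F^{n+1}$ be non-zero.
For large $k$, the norm of $p_k(z)$ is a non-zero integer, so $\sum_\sigma u_{p_k}(\sigma z)\geq0$.
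Since $\limsup u_{p_k}\leq u$ at every point, we obtain \eqref{EqS}.

Conversely, assume \eqref{EqS} and fix a test $(w,A,\varepsilon)$ for $u$.
By Lemma \ref{LemTest}, it is enough to find a non-singular, strictly $K$-hyperbolic integer form which passes it.
After shrinking the given ellipsoid slightly, we can take it as the ellipsoid $B\subset\Int K$ of Notation \ref{NotB}, with $\gamma(B)>1$.
Below, the constants $\theta$, $L$ and $C_j$ may depend on $K$, $B$ and the test, but not on $\eta$ or $m$.

\begin{enumerate}
\item[(I)] \emph{Rounding forms in $x$.}
By Example \ref{ExEll}, the function $\log(\capa B(x)/\gamma(B))$ is a continuous weight on $\C^n$. It satisfies \eqref{EqS} by the definition of $\gamma(B)$.
Choose $1<\theta<\theta'<\gamma(B)$, and apply Lemma \ref{LemSmall} with the majorant $\log(\capa B(x)/\theta')$. In the finitely many degrees which it does not cover, use monomials.
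We get, for each $j\geq1$, a spanning family $\cA_j$ of polynomially many integer forms of degree $j$ in $x$, with
\[ \sum_{a\in\cA_j}|a(x)|\leq C_1\theta^{-j}\bigl(\capa B(x)\bigr)^j\qquad(x\in\C^n). \]
For large $j$, we also have $\max_{a\in\cA_j}|a(x)|\geq C_2^{-j}$ whenever $(t,x)\in A$.

Call a real form of degree $j$ in $x$ \emph{reduced} if it is bounded by $C_1\theta^{-j}(\capa B(x))^j$.
Every real form in $x$ differs from an integer form by a reduced one.
Put $L=\lceil2C_1/(\theta-1)\rceil$.
If $x$ is normalised, then $\capa B(x)=1$, so reduced forms $a_j$ of degrees $j=1,2,\dots$ satisfy
\begin{equation}\label{EqRed}
\sum_{j\geq1}|a_j(x)|\leq L/2 .
\end{equation}

For $k\geq1$, let $T_k$ be the sum of the $k$-th powers of the roots of \eqref{EqJ}, and let $T_0=1$.
These are real monic forms with $|T_k|\leq2|J|^k$.
Choosing reduced forms $a_1,\dots,a_k$ one after the other, we can make
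\[ R_k=T_k+a_1T_{k-1}+\dots+a_kT_0 \]
a monic integer form of degree $k$. We put $R_0=1$.
On $\Sigma$ we have $|J|\geq1$, so \eqref{EqRed} gives $|R_k|\leq(L+2)|J|^k$ there.

\item[(II)] \emph{The leading coefficients.}
Let $\eta>0$, and take $\kappa$, $w_0$ and $F$ from Proposition \ref{PropSpread}, with $m=\deg F$ large.
We decrease $\kappa$ so that, for normalised $x$, the interval $B(x)$ is also at distance at least $\kappa$ from the endpoints of $K(x)$. Put
\[ M=\lceil2\eta m/\log\theta\rceil,\qquad d=m+LM,\qquad y=\kappa/d . \]
For new reduced forms $a_1,\dots,a_{M-1}$, consider
\[ S=T_M+\frac1L\sum_{j=1}^{M-1}a_jT_{M-j},\qquad P=F\,S^L . \]
By \eqref{EqRed} and Lemma \ref{LemCheb}, the form $S$ is $B$-hyperbolic. So $P$ is $K$-hyperbolic of degree $d$ and margin $\kappa$.
On $\Sigma$, the function $|J|$ is bounded and $|J(t+iy,x)|\geq|J(t,x)|$. Hence \eqref{EqLow} and Lemma \ref{LemCheb} give
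\begin{equation}\label{EqLowP}
|P(t+iy,x)|\geq m^{-O(1)}\,e^{m(w_0(t,x)-\eta)}\,|J(t,x)|^{LM}\qquad\text{on }\Sigma,
\end{equation}
uniformly in the choice of the $a_j$.

Let $\m$ be the ideal $(x_1,\dots,x_n)$.
Modulo $\m^{j+1}$, the form $P^\sharp$ does not depend on $a_{j+1},a_{j+2},\dots$, and adding a form $a$ to $a_j$ adds $at^{d-j}$ to it.
We can therefore choose $a_1,\dots,a_{M-1}$ in turn so that $P^\sharp$ is congruent to an integer form modulo $\m^M$.

\item[(III)] \emph{The other coefficients.}
Let $\cQ$ be the family of forms of degree $m$ given by Lemma \ref{LemSmall} for $u$, $w_0$ and $A$. Let $\cG$ be the family of the $m^{O(1)}$ integer forms
\[ q\,a\,R_{LM-j},\qquad q\in\cQ,\quad M\leq j\leq LM,\quad a\in\cA_j . \]
Since the $R_k$ are monic, the products $aR_{LM-j}$ span the real forms of degree $LM$ in $\m^M$.
Hence $\cG$ spans the real forms of degree $d$ in $\m^M$, and its common zero set is $\C e$.
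By (II), there is thus an integer form
\[ p_0=P^\sharp+\sum_{G\in\cG}b_GG\qquad\text{with }|b_G|\leq1/2 . \]
Lemma \ref{LemGen} turns $p_0$ into a non-singular monic integer form $p$.

By (I), every $G\in\cG$ satisfies $|G|\leq C_3\,e^{mw_0}\theta^{-M}|J|^{LM}$ on $\Sigma$. As $\theta^{-M}\leq e^{-2\eta m}$, we get
\[ |p-P^\sharp|\leq m^{O(1)}\,e^{m(w_0-2\eta)}\,|J|^{LM}\qquad\text{on }\Sigma . \]
Comparing with \eqref{EqLowP}, Lemma \ref{LemAlt} shows that $p$ is strictly $K$-hyperbolic for large $m$.

\item[(IV)] \emph{The test.}
On the ball $|z|\leq2$ of $\C^{n+1}$, the forms $S^L$ and $aR_{LM-j}$ are bounded by $C_4^{LM}$.
Since $u_F\leq w$ and $w_0\leq w$, we get for large $m$
\[ |p|\leq m^{O(1)}e^{m(w+\eta)}C_4^{LM}\qquad\text{on the unit sphere}. \]
For $z\in A$, we use the members of $\cG$ with $j=LM$. By Lemma \ref{LemGen}, we have $p(z)\neq0$ and
\[ |p(z)|\geq\tfrac12\,e^{mu(z)}\,C_2^{-LM}. \]
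Finally, $LM/m$ tends to $2L\eta/\log\theta$ as $m\to\infty$.
So $p$ passes the test if we choose first $\eta$ small enough and then $m$ large enough. \qedhere
\end{enumerate}
\end{proof}

\subsection{The case of ellipsoids}

\begin{corollary}[Corollary \ref{IntroRob}]\label{CorRob}
If $\gamma(K)<1$, there is no generic sequence of $K$-hyperbolic forms with integer coefficients.
If $K$ is an ellipsoid and $\gamma(K)>1$, there is one.
\end{corollary}

\begin{proof}
For the first statement we use Fekete's argument \cite{Fek}.
Choose a non-zero $x\in\cO_\F^n$ with $\prod_\sigma\capa K(\sigma x)<1$.
Let $Z$ be the set of roots of the polynomials $p(\cdot,x)$, for $p$ running through the $K$-hyperbolic integer forms.
It consists of algebraic integers and is stable under conjugation over $\F$.

If $Z$ were infinite, it would have stable subsets $\{t_1,\dots,t_N\}$ with $N$ arbitrarily large.
The product $\prod_{j\neq k}(t_j-t_k)$ is then a non-zero element of $\cO_\F$.
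By Lemma \ref{LemGarding}, any extension of an embedding $\sigma$ sends the $t_j$ into $K(\sigma x)$.
Since capacity equals transfinite diameter, the norm of this product has modulus at most
\[ \Bigl(\prod_\sigma\capa K(\sigma x)+o(1)\Bigr)^{N(N-1)}<1 , \]
which is impossible. So $Z$ is finite, and in any sequence infinitely many forms vanish at the same point $(t,x)$.

For the second statement, let $u$ be the potential attached to the ellipsoid $K$ in Example \ref{ExEll}.
We have $u(t,x)\geq\log\capa K(x)$ and $u(t,0)=\log|t|$. So $u$ satisfies \eqref{EqS}, and Theorem \ref{ThInt} applies.
\end{proof}

\begin{example}\label{ExBall}
Let $K$ be a Euclidean ball of radius $\rho$.
By Example \ref{ExEll}, we have $\capa K(x)\geq\frac\rho2|x|\geq\frac\rho2|x_j|$ for every $j$, with equalities at the $j$-th coordinate vector.
Hence $\gamma(K)=\rho/2$.
Generic sequences thus exist for $\rho>2$ and do not exist for $\rho<2$, whatever the dimension.

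These sequences cannot in general be built from totally real points.
Assume that $K$ is centred at $0$, and that an integer form $p=\prod_\xi\ell_\xi$, with $\xi\in K$, does not vanish at any point $(0,x)$ with $x$ a coordinate vector.
Then $\prod_\xi|\xi_j|\geq1$ for each $j$, so the mean of $|\xi|^2$ is at least $n$.
This is impossible as soon as $n>\rho^2$.
\end{example}

\begin{remark}
By John's theorem, a convex body $K$ contains an ellipsoid $B$ whose dilate by the factor $n$ about its centre contains $K$. Then $\gamma(K)\leq n\gamma(B)$.
So Theorem \ref{ThInt} applies, and generic sequences exist, for every convex body with $\gamma(K)>n$.
\end{remark}

\end{document}
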